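\documentclass[a4paper,11pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\G}[2]{G_{#1,#2}}
\newcommand{\Exp}{\,\mathbb{E}}
\renewcommand{\Pr}{\,\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\aP}{\alpha_{\mathcal{P}}}
\newcommand{\chiP}{\chi_{\mathcal{P}}}
\DeclareMathOperator{\Bin}{Bin}
\DeclareMathOperator{\Var}{Var}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title{Largest subgraphs and colourings of random graphs\\ for every monotone class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $\cP$ be any class of graphs closed under taking subgraphs, possibly depending on $n$, and let $p=p(n)$ be bounded away from $1$. Let $\aP$ be the largest order of an induced subgraph of $\G{n}{p}$ in $\cP$. We show that, if $\aP=o(n)$, then asymptotically almost surely $\G{n}{p}$ can be partitioned into $(1+o(1))n/\aP+O(\ln(np+2))$ such subgraphs, and $\aP$ is determined up to a factor $1+o(1)$ by a first moment bound. Thus the relation between chromatic and independence numbers found by Bollob\'as and by {\L}uczak holds for every monotone notion of sparsity. The main tool is an upper tail inequality for $\aP$ that gains a factor $\ln(n/\aP)$ in the exponent over Talagrand's inequality.
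\end{abstract}

\section{Introduction}\label{sec:intro}

Let $\cP$ be a class of graphs that is closed under isomorphism and contains the graphs with at most one vertex. A vertex subset $S$ of a graph $G$ is a {\em $\cP$-set} if $G[S]\in\cP$. We write $\aP(G)$ for the largest order of a $\cP$-set. The {\em $\cP$-chromatic number} $\chiP(G)$ is the least number of parts in a partition of $V(G)$ into $\cP$-sets. The class is {\em hereditary} if it is closed under deleting vertices, and {\em monotone} if it is also closed under deleting edges. For example, one obtains a monotone class by bounding the maximum degree, the degeneracy or the order of the components, or by excluding any family of subgraphs or minors.

Clearly $\chiP(G)\ge |V(G)|/\aP(G)$. We study two questions about the binomial random graph $\G{n}{p}$. Is this inequality asymptotically tight? And is $\aP$ asymptotically as large as first moment arguments allow? We write {\em a.a.s.} for ``with probability tending to $1$ as $n\to\infty$''.

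For the class of edgeless graphs both answers are positive. The independence number was found by Grimmett and McDiarmid~\cite{GrMc75}, among others, for fixed $p$, and by Frieze~\cite{Fri90} for $p\to0$ and $np\to\infty$. The chromatic number was found in these two ranges by Bollob\'as~\cite{Bol88} and {\L}uczak~\cite{Luc91}, respectively. Following work of Scheinerman~\cite{Sch92}, Bollob\'as and Thomason~\cite{BoTh95a,BoTh00} extended the dense results to all non-trivial hereditary classes. Their approach is through the structure of a fixed class, and it concerns fixed $p$.

Outside that setting, progress has mostly been made one class at a time. Kang and McDiarmid~\cite{KaMc10} treated maximum degree at most $t=t(n)$ for fixed $p$. Fountoulakis, Kang and McDiarmid~\cite{FKM14} obtained a sharp formula for the largest order $\hat\alpha_t$ of an induced subgraph of average degree at most $t$, for $p\ge n^{-1/3+\eps}$ and $t=o(\ln n/\ln\ln n)$, and proposed degeneracy and maximum average degree for further study. In sparse random graphs there are precise results for independent sets~\cite{BoHo24}, induced cycles~\cite{DGK22} and induced trees~\cite{Hof26}. For fixed $p$, Akhmejanova and Kozhevnikov~\cite{AkKo26} recently proved two-point concentration for a broad family of fixed sparse classes.

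Here we treat all monotone classes together, with no lower bound on $p$. Fix $0<\eta<1/2$ and put $\beta=1+\ln(1/\eta)$. Implicit constants may depend on $\eta$, but never on $\cP$ or $p$. We call the pair $(\cP,p)$ {\em admissible} if either
\begin{itemize}
\item $\cP$ is monotone and $0<p\le 1-\eta$, or
\item $\cP$ is hereditary and $\eta\le p\le 1-\eta$.
\end{itemize}
Let $a=a(n)$ be the largest integer $k$ with $\Pr(\aP(\G{n}{p})\ge k)\ge1/2$. This is a median of $\aP(\G{n}{p})$. Put $r=n/a$. Our main result is as follows.

\begin{theorem}\label{thm:colour}
Let $(\cP,p)$ be an admissible pair, depending on $n$ in any way, such that $r\to\infty$. Put $\xi=\sqrt{\ln\ln r/\ln r}$. Then a.a.s.~$G=\G{n}{p}$ has the following properties.
\begin{enumerate}
\item $\aP(G[U])=(1+O(\xi))a$ for every set $U$ of at least $n/(\ln r)^4$ vertices.
\item $\chiP(G)=(1+O(\xi))r+O(\ln(np+2))$.
\end{enumerate}
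In particular, if $r/\ln(np+2)\to\infty$, then $\chiP(G)=(1+o(1))\,n/\aP(G)$ a.a.s.
\end{theorem}

\noindent
For proper colourings with $np\to\infty$, the ratio $r$ has order $np/\ln(np)$, so the last condition holds with much room to spare. We do not know whether the term $O(\ln(np+2))$ can be removed. By~(i), it is not needed if $o(n)$ vertices may be left uncoloured. Admissibility cannot be dropped: if $\cP$ consists of the complete graphs and $p=n^{-3/2}$, then a.a.s.~$\aP=2$ while $\chiP\sim n$. Taking complements gives a monotone example with $p\to1$.

The proof rests on a tail bound that holds for every $n$.

\begin{theorem}\label{thm:tail}
If $(\cP,p)$ is admissible and $k$ is an integer with $a<k<n$, then
\[
\Pr(\aP(\G{n}{p})\ge k)\le\exp\left(-\frac{(k-a)^2}{240\beta k}\ln\frac nk\right).
\]
\end{theorem}

\noindent
Talagrand's inequality~\cite{Tal95} and the inequality for self-bounding functions~\cite{BLM00} give bounds of this form without the factor $\ln(n/k)$. That factor is of the best possible order: for independent sets with $p=1/2$ and $k=2a$, the probability is at least $2^{-\binom k2}=\exp(-O(k\ln(n/k)))$. We shall mainly use the theorem in the following form, valid for $1\le k<n$ and $\gamma>0$:
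\begin{equation}\label{eqn:boost}
\Pr(\aP(\G{n}{p})\ge k)\ge e^{-\gamma k}
\quad\Longrightarrow\quad
a\ge\left(1-\sqrt{\frac{240\beta\gamma}{\ln(n/k)}}\right)k.
\end{equation}

We turn to the second question. Counting the $\cP$-sets themselves can be misleading, since a part of such a set may be much rarer than the whole. So let us say that a family $\cF$ of graphs {\em excludes} $k$ if every $k$-vertex graph in $\cP$ has an induced subgraph in $\cF$, and the expected number of vertex subsets of $\G{n}{p}$ that induce a graph in $\cF$ is less than $1/2$. Let $k^*$ be the least integer excluded by some family. Markov's inequality gives $a<k^*$, and this bound turns out to be asymptotically exact.

\begin{theorem}\label{thm:first}
There is a constant $C=C(\eta)$ such that, if $(\cP,p)$ is admissible and $r\ge C$, then
$a\le k^*-1\le(1+C/\sqrt{\ln r})\,a$.
\end{theorem}

\noindent
The definition of $k^*$ is modelled on the expectation threshold of Kahn and Kalai, which locates thresholds in $p$ up to a logarithmic factor~\cite{PaPh24}.

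With these theorems, explicit formulae need only short calculations. We give three examples. The first two cover all the notions of sparsity discussed in~\cite{FKM14}, in the range $t=\Theta(\ln(np))$ where the leading constant changes.

\begin{corollary}\label{cor:examples}
Suppose that $p\to0$ and $d=np\to\infty$. Let $t$ be an integer with $t\sim\tau\ln d$, where $\tau>0$ is fixed. In each case below, a.a.s.~$\aP(\G{n}{p})\sim a$ and $\chiP(\G{n}{p})\sim n/a$.
\begin{enumerate}
\item If $\cP$ consists of the graphs of maximum degree at most $t$, or of those of maximum average degree at most $t$, then $a\sim\kappa p^{-1}\ln d$, where $\kappa>\tau$ solves $\kappa-\tau-\tau\ln(\kappa/\tau)=2$. Moreover, $\hat\alpha_t(\G{n}{p})\sim a$ a.a.s.
\item If $\cP$ consists of the $t$-degenerate graphs, then $a\sim\kappa p^{-1}\ln d$, where $\kappa>\tau$ solves $\kappa-\tau^2/\kappa-2\tau\ln(\kappa/\tau)=2$.
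\item If $\cP$ consists of the $K_\ell$-free graphs for a fixed $\ell\ge3$, and if $p=o(1/\ln n)$ and $np^{\ell/2}\ge(\ln n)^2$, then $a\sim p^{-\ell/2}\big(\ell!\ln(np^{\ell/2})\big)^{1/(\ell-1)}$.
\end{enumerate}
\end{corollary}

\noindent
For maximum degree, the lower bound on $\chiP$ in~(i) is due to Kang and McDiarmid~\cite{KaMc10}, who asked whether it is tight and left open the range below $p=n^{-o(1)}$. They have recently returned to improper colourings~\cite{KaMc26}. This special case may overlap with that work, and we claim no priority for it.

Let us describe the method. Since nothing is known about the structure of $\cP$, we cannot estimate the probability that two overlapping sets are both $\cP$-sets. Instead we fix the graph away from one vertex $v$. Whether $v$ is needed in a largest $\cP$-set is then a function of its neighbourhood. This function usually has small mean, and it is non-increasing if $\cP$ is monotone. By hypercontractivity, it cannot be predicted from a random part of the neighbourhood. Theorem~\ref{thm:tail} comes from this observation, and shows that $a$ hardly changes when $n$ is divided by a power of $\ln r$. A second use of the observation shows that large $\cP$-sets are spread evenly over the vertices. This gives a lower tail strong enough for the greedy colouring procedure of~\cite{Bol88}.

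Several ideas are borrowed. Gaining a logarithm from hypercontractivity goes back to~\cite{KKL88,Tal94}, and was combined with the entropy method in~\cite{BeRo08}. Nourdin, Peccati and Yang~\cite{NPY20} showed that hypercontractivity survives in the Poisson limit for non-increasing functions; our Lemma~\ref{lem:hyper} is a Bernoulli version of this. The use of concentration to rescue an exponentially weak second moment bound is due to Frieze~\cite{Fri90}. The duality behind Theorem~\ref{thm:first} is in the spirit of Talagrand~\cite{Tal10}, and subsets are also weighted by likelihood ratios in~\cite{AkKo26}.

Section~\ref{sec:tools} collects the inequalities that we need. We prove Theorem~\ref{thm:tail} in Section~\ref{sec:entropy} and Theorem~\ref{thm:colour} in Section~\ref{sec:colour}. Section~\ref{sec:moments} contains the proofs of Theorem~\ref{thm:first} and Corollary~\ref{cor:examples}. Throughout, $(\cP,p)$ is admissible, and $a(m)$ denotes the median for $\G{m}{p}$ with the same $\cP$ and $p$.

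\section{Inequalities for product measures}\label{sec:tools}

Our first tool is a hypercontractive estimate that does not deteriorate as $p\to0$. Its proof is given in the appendix.

\begin{lemma}\label{lem:hyper}
Let $x\in\{0,1\}^m$ have independent coordinates with mean $p\le1-\eta$, and let $g:\{0,1\}^m\to[0,1]$ have mean $\pi$. Suppose that $g$ is non-increasing or that $p\ge\eta$. Let $T\subseteq[m]$ contain each element independently with probability $\theta\in(0,1)$, and put $g_T=\Exp(g(x)\mid x_i,\ i\in T)$. Then, averaging over both $T$ and $x$,
\[
\Exp g_T^2\le\pi^{2/(1+\theta^{1/\beta})}\le\pi^{1+(1-\theta)/(2\beta)}.
\]
\end{lemma}

Next, let $Y$ be a function of $\G{m}{p}$ that changes by at most $1$ when the edges at a single vertex are altered. The bounded differences inequality~\cite{McD89} states that, for $y\ge0$,
\begin{equation}\label{eqn:bdd}
\max\{\Pr(Y\ge\Exp Y+y),\ \Pr(Y\le\Exp Y-y)\}\le\exp(-2y^2/m).
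\end{equation}

Finally, if $\mathcal{H}$ is any hereditary family of graphs and $2\le s\le m$, then
\begin{equation}\label{eqn:box}
\Pr(\G{m}{p}\in\mathcal{H})\le\Pr(\G{s}{p}\in\mathcal{H})^{m^2/s^2};
\end{equation}
compare Bollob\'as and Thomason~\cite{BoTh95b}. Indeed, Finner's inequality~\cite{Fin92} says that events $A_i$ in a product space satisfy $\Pr(\bigcap_i A_i)\le\prod_i\Pr(A_i)^{1/b}$ whenever each coordinate affects at most $b$ of them. We apply it with one event for each $s$-subset of $[m]$, and note that $\binom ms/\binom{m-2}{s-2}\ge m^2/s^2$.

\section{An entropy calculation for the upper tail}\label{sec:entropy}

We first consider classes whose members have bounded order.

\begin{lemma}\label{lem:mgf}
Suppose that every graph in $\cP$ has at most $k$ vertices, where $k<n$. Put $X=\aP(\G{n}{p})$ and $L=\ln(n/k)$. Then, for $0<\lambda\le L/12$,
\[
\ln\Exp e^{\lambda(X-\Exp X)}\le15\beta k\lambda^2/L.
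\]
\end{lemma}

\begin{proof}
Write $G=\G{n}{p}$ and $\psi(\lambda)=\ln\Exp e^{\lambda X}$. Let $\Q$ be the measure with density $e^{\lambda X-\psi(\lambda)}$ with respect to $\mathbb{P}$. Its relative entropy with respect to $\mathbb{P}$ is $D=\lambda\psi'(\lambda)-\psi(\lambda)$. Since $\psi(\lambda)/\lambda$ has derivative $D/\lambda^2$ and tends to $\Exp X$ as $\lambda\to0$, it suffices to prove that
\begin{equation}\label{eqn:D}
D\le15\beta k\lambda^2/L.
\end{equation}

Fix a vertex $v$, condition on $G-v$, and let $x$ be the indicator vector of the neighbourhood of $v$. As $\cP$ is hereditary, $X=\aP(G-v)+g(x)$, where $g$ takes values in $\{0,1\}$. If $\cP$ is monotone, then $g$ is non-increasing. Put $u=e^\lambda-1$, and define
\[
\pi_v=\Pr(g=1\mid G-v),\qquad
\tilde\pi_v=\Q(g=1\mid G-v)=\frac{e^\lambda\pi_v}{1+u\pi_v}.
\]
If $g=1$, then $v$ lies in every largest $\cP$-set of $G$. Hence
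\begin{equation}\label{eqn:core}
\sum_v\Exp_{\Q}\tilde\pi_v\le k.
\end{equation}

For $T\subseteq[n]\setminus\{v\}$, the conditional law of $(x_i)_{i\in T}$ under $\Q$, given $G-v$, has density $(1+ug_T)/(1+u\pi_v)$ with respect to its law under $\mathbb{P}$. Let $D_v(T)$ be the corresponding relative entropy; it is a function of $G-v$. Let $\delta_v$ be the average of $D_v(T)$ when $\theta$ is uniform on $(0,1)$ and $T$ contains each vertex other than $v$ independently with probability $\theta$.

Order the vertices by independent uniform labels in $(0,1)$, and let $T_v$ be the set of vertices before $v$. For each ordering, the chain rule expresses $D$ as the sum over $v$ of the expected relative entropy of the edges between $v$ and $T_v$, given $G[T_v]$. By convexity, these terms can only increase if we condition on all of $G-v$ instead. Averaging over the labels gives
\begin{equation}\label{eqn:chain}
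D\le\sum_v\Exp_{\Q}\delta_v.
\end{equation}

We bound $D_v(T)$ in two ways. It is largest when $T=[n]\setminus\{v\}$, so
\[
D_v(T)\le\lambda\tilde\pi_v-\ln(1+u\pi_v)\le\lambda\tilde\pi_v.
\]
Also, relative entropy is at most the variance of the density, so $D_v(T)\le u^2\Exp_x g_T^2/(1+u\pi_v)$. By Lemma~\ref{lem:hyper} and the inequality $u\le\lambda e^\lambda$, the average of this second bound for a given $\theta$ is at most $\lambda^2e^\lambda\tilde\pi_v\pi_v^{(1-\theta)/(2\beta)}$. Therefore
\begin{equation}\label{eqn:delta}
\delta_v\le\lambda\tilde\pi_v\int_0^1\min\left\{1,\lambda e^\lambda\pi_v^{s/(2\beta)}\right\}ds.
\end{equation}
We write the right-hand side of~\eqref{eqn:chain} as $\Sigma_1+\Sigma_2$, where $\Sigma_1$ is the contribution of the events $\pi_v\le e^{-L/2}$ and $\Sigma_2$ is the rest.

\subsubsection*{Bounding $\Sigma_1$}

The integral $\int_0^\infty\min\{1,\lambda e^\lambda e^{-s}\}\,ds$ equals $\lambda e^\lambda$ if this is at most $1$, and equals $1+\lambda+\ln\lambda$ otherwise. In both cases it is at most $3\lambda$. So if $\pi_v\le e^{-L/2}$, then~\eqref{eqn:delta} gives $\delta_v\le12\beta\lambda^2\tilde\pi_v/L$. By~\eqref{eqn:core}, we obtain $\Sigma_1\le12\beta k\lambda^2/L$.

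\subsubsection*{Bounding $\Sigma_2$}

Here we need to know that $\pi_v$ is rarely large.

\begin{claim}\label{clm:pi}
$\Exp_{\Q}\pi_v^2\le2e^\lambda k^2/n^2$.
\end{claim}

\begin{proof}
Extend $G$ by one vertex to a copy $G^+$ of $\G{n+1}{p}$. Call an ordered pair $(v,w)$ of distinct vertices {\em critical} if both $\aP(G^+-v)$ and $\aP(G^+-w)$ exceed $\aP(G^+-v-w)$. In that case $w$ lies in every largest $\cP$-set of $G^+-v$. So each vertex forms a critical pair with at most $k$ others. Moreover, a fixed largest $\cP$-set of $G^+$ meets every critical pair. Thus there are at most $2k^2$ critical pairs. Each of them satisfies $\aP(G^+-v-w)\le\aP(G^+)-1\le X$.

Given $G^+-v-w$, the two conditions for $(v,w)$ to be critical are independent, and each says that a new vertex increases $\aP$. Averaging over all pairs, we find that
\[
\Exp\left(e^{\lambda\aP(G-v)}\pi_v^2\right)
=\frac1{n(n+1)}\Exp\sum_{(v',w')\text{ critical}}e^{\lambda\aP(G^+-v'-w')}
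\le\frac{2k^2}{n^2}\Exp e^{\lambda X}.
\]
The claim follows because $X\le\aP(G-v)+1$.
\end{proof}

If $\pi_v>e^{-L/2}$, then~\eqref{eqn:delta} gives $\delta_v\le\lambda^2e^{2\lambda}\pi_v\le\lambda^2e^{2\lambda+L/2}\pi_v^2$. Using Claim~\ref{clm:pi}, $k/n=e^{-L}$ and $\lambda\le L/12$, we obtain
\[
\Sigma_2\le2k\lambda^2e^{3\lambda-L/2}\le2k\lambda^2e^{-L/4}\le3k\lambda^2/L.
\]
Together with the bound on $\Sigma_1$, this proves~\eqref{eqn:D}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tail}]
Remove from $\cP$ all graphs with more than $k$ vertices. This preserves admissibility, so Lemma~\ref{lem:mgf} applies to $X=\min\{\aP(\G{n}{p}),k\}$. Put $\sigma^2=30\beta k/L$. Letting $\lambda\to0$ in the lemma gives $\Var X\le\sigma^2$. Since $a$ is a median of $X$, it follows that $\Exp X\le a+\sigma$.

Put $y=(k-a)/2$. We must show that $\Pr(X\ge k)\le\exp(-y^2/(2\sigma^2))$. If $y<\sigma$, this holds because $\Pr(X\ge k)<1/2<e^{-1/2}$. Otherwise $k\ge\Exp X+y$, and it follows from Markov's inequality and the lemma with $\lambda=y/\sigma^2\le L/12$.
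\end{proof}

\section{Lower tail calculations for the colouring}\label{sec:colour}

Theorem~\ref{thm:colour}(i) needs a union bound over exponentially many sets $U$. The next lemma supplies a failure probability that is exponentially small in the number of vertices, and not merely in $\aP$.

\begin{lemma}\label{lem:lower}
Let $k=a(m)$, let $K\ge2$ be an integer with $K\ge(\ln(m/k))^\beta$, and put $N=Km$. If $0<\eps<1$ and $\eps N\ge120k$, then
\[
\Pr\big(\aP(\G{N}{p})\le(1-\eps)k\big)\le\exp(-10^{-6}\eps^4N).
\]
\end{lemma}

\begin{proof}
For a graph $F$ and a vertex $v$, let $g_v(F)$ be the proportion of the $\cP$-sets of order $k$ in $F$ that contain $v$, with $g_v(F)=0$ if there are no such sets. Then $\sum_v g_v(F)\le k$. If $\cP$ is monotone, then $g_v$ is a non-increasing function of the edges at $v$, since these edges do not affect the sets avoiding $v$. For $F=\G{m}{p}$, put $\pi_v=\Exp(g_v(F)\mid F-v)$.

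\begin{claim}\label{clm:pi2}
$\Exp\pi_v^2\le8k^2/m^2$.
\end{claim}

\begin{proof}
Let $F^+=\G{m+1}{p}$. Conditioning on $F^+-v-w$ shows that $\Exp\pi_v^2$ equals the expectation of $g_v(F^+-w)g_w(F^+-v)$ for any distinct $v$ and $w$. So it is enough to show that these products always sum to at most $8k^2$ over ordered pairs.

Let $B=\{v:g_v(F^+)>1/2\}$, so that $|B|\le2k$. If $w\notin B$, then $g_v(F^+-w)\le2g_v(F^+)$. Hence the pairs avoiding $B$ contribute at most $4k^2$. For each $v$ we have $\sum_w g_w(F^+-v)\le k$, so the pairs meeting $B$ contribute at most $2|B|k\le4k^2$.
\end{proof}

Divide the vertices of $G=\G{N}{p}$ into $m$ blocks of size $K$. Form $W$ by choosing one vertex uniformly and independently from each block, and regard $G[W]$ as a graph on $[m]$. Let $I$ be a uniformly chosen $\cP$-set of order $k$ inside $W$, or $I=\emptyset$ if there is none. By the choice of $k$, we have $\Exp|I|\ge k/2$.

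Let $(W',I')$ be an independent copy of $(W,I)$, given $G$. The set $A$ of blocks on which $W$ and $W'$ agree contains each block independently with probability $1/K$. For fixed $W$ and $W'$, the graphs $G[W]$ and $G[W']$ coincide on $A$ and are otherwise independent. So, for $v\in A$, the probability that $I$ and $I'$ meet in block $v$ is
\[
\Exp\left(\Exp(g_v(F)\mid F[A])^2\right)\le\Exp\left(\Exp(g_v(F)\mid F[A],\,F-v)^2\right).
\]
We average over $A\setminus\{v\}$ and apply Lemma~\ref{lem:hyper} conditionally on $F-v$, with $\theta=1/K$. Put $\rho=K^{-1/\beta}$, so that $\rho\ln(m/k)\le1$. By Jensen's inequality and Claim~\ref{clm:pi2},
\begin{equation}\label{eqn:overlap}
\Exp|I\cap I'|\le\frac mK\Exp\pi_v^{2/(1+\rho)}
\le\frac mK\left(\frac{8k^2}{m^2}\right)^{1/(1+\rho)}
\le\frac mK\cdot\frac{8e^2k^2}{m^2}\le\frac{60k^2}N.
\end{equation}

Now let $Y$ be the maximum of $|I_1\cup\dots\cup I_j|-(1-\eps)kj$ over all $j\ge0$ and all $\cP$-sets $I_1,\dots,I_j$ of $G$. If $\aP(G)\le(1-\eps)k$, then $Y=0$. Since $\cP$ is hereditary, altering the edges at one vertex changes $Y$ by at most $1$.

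To estimate $\Exp Y$, take $j=\lfloor\eps N/(120k)\rfloor\ge\eps N/(240k)$ copies of $I$, independent given $G$. Using the non-empty ones, we see that $Y\ge\eps\sum_i|I_i|-\sum_{i<i'}|I_i\cap I_{i'}|$. Thus, by~\eqref{eqn:overlap},
\[
\Exp Y\ge\frac{\eps jk}2-\frac{30j^2k^2}N\ge\frac{\eps jk}4\ge\frac{\eps^2N}{960}.
\]
The lemma follows on bounding $\Pr(Y=0)$ by~\eqref{eqn:bdd}.
\end{proof}

The vertices left over by the greedy procedure also need care, because $r$ may be far smaller than their ordinary chromatic number. For them we use a cruder estimate that holds at every scale.

\begin{lemma}\label{lem:small}
Suppose that $r\ge e^2$. Put $h=a/(2\ln r)$, $J=2^{50}$ and $j(u)=J(1+\sqrt{un}/h)$. With probability $1-O(1/n)$, for every $u\ge1$, every set of $u$ vertices of $\G{n}{p}$ contains a $\cP$-set of order at least $u/(2j(u))$.
\end{lemma}

\begin{proof}
The definition of $a$ and a union bound give $\Pr(\G{a}{p}\in\cP)\ge\frac12\binom na^{-1}\ge e^{-2a\ln r}$. Hence, by~\eqref{eqn:box},
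\begin{equation}\label{eqn:smallP}
\Pr(\G{N}{p}\in\cP)\ge e^{-N^2/h}\qquad\text{for }2\le N\le a.
\end{equation}
We first deduce that
\begin{equation}\label{eqn:half}
\Pr(\aP(\G{s}{p})\le s/2)\le(s/h)^{s/20}\qquad\text{for }2\le s\le h/J.
\end{equation}
Put $\gamma=(s/h)^{1/5}\le2^{-10}$ and $N=\lfloor\gamma^2h\rfloor$, so that $s/(2\gamma^3)\le N\le a$. Let $R$ be the complement of a largest $\cP$-set in $\G{N}{p}$. By~\eqref{eqn:smallP}, $\Pr(|R|=0)\ge e^{-\gamma^2N}$. Then~\eqref{eqn:bdd} shows first that $\Exp|R|\le\gamma N$, and next that
\[
\Pr(|R|>2\gamma N)\le e^{-2\gamma^2N}\le e^{-s/\gamma}\le\gamma^s.
\]
If $|R|\le2\gamma N$, then a uniformly random $s$-subset of $[N]$ has at least $s/2$ vertices in $R$ with probability at most $2^s(2\gamma)^{s/2}$. This subset induces a copy of $\G{s}{p}$, and its vertices outside $R$ form a $\cP$-set. So the probability in~\eqref{eqn:half} is at most $\gamma^s+(8\gamma)^{s/2}\le\gamma^{s/4}$, as required.

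Now fix $u$ and put $s=\lfloor u/j(u)\rfloor$. If $s\le1$, then a single vertex is a large enough $\cP$-set. Otherwise, note that $s/h\le J^{-1}\sqrt{u/n}$ and $u/s\ge J\ge80$. By~\eqref{eqn:box} and~\eqref{eqn:half}, the expected number of $u$-sets containing no $\cP$-set of order greater than $s/2$ is at most
\[
\binom nu\left(\frac sh\right)^{u^2/(20s)}\le\left(\frac{en}u\right)^u\left(\frac u{J^2n}\right)^{2u}\le\left(\frac u{Jn}\right)^u.
\]
These bounds sum to $O(1/n)$. Finally, an integer greater than $s/2$ is at least $(s+1)/2>u/(2j(u))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:colour}]
Write $L=\ln r$, and assume that $n$ is large. Theorem~\ref{thm:tail} with $k=\lceil(1+\xi)a\rceil$ shows that $\aP(G)>(1+\xi)a$ has probability at most $\exp(-\Omega(\xi^2aL))=o(1)$. This gives the upper bound in~(i) and the lower bound in~(ii).

For the lower bound in~(i), put
\[
K=\lceil L^\beta\rceil,\qquad m=\lfloor n/(KL^{13})\rfloor,\qquad N=Km,\qquad\eps=1/L.
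\]
Then $\ln(n/m)=O(\ln L)$ and $\ln(m/a)\sim L$. By passing to a uniformly random $m$-subset of $[n]$, we see that
\[
\Pr(\aP(\G{m}{p})\ge a)\ge\frac12\binom ma\bigg/\binom na\ge\left(\frac m{2en}\right)^a.
\]
So~\eqref{eqn:boost}, applied to $\G{m}{p}$, shows that $k=a(m)$ satisfies $(1-O(\xi))a\le k\le a$. In particular $\ln(m/k)\le L$ and $\eps N\ge120k$, and Lemma~\ref{lem:lower} applies. Let $u=\lceil n/L^4\rceil\ge N$. By that lemma and~\eqref{eqn:box},
\[
\Pr\big(\aP(\G{u}{p})\le(1-\eps)k\big)\le\exp(-10^{-6}\eps^4u^2/N)\le\exp(-10^{-6}Ln).
\]
A union bound over at most $2^n$ sets proves~(i).

For the upper bound in~(ii), put $b=np+2$. The expected number of non-empty sets with $u\le n/b^2$ vertices and at least $3u$ edges is at most
\[
\sum_{u\le n/b^2}\left(\frac{en}u\left(\frac{eup}6\right)^3\right)^u\le\sum_{u\le n}\left(\frac13\sqrt{\frac un}\right)^u=o(1).
\]
Thus a.a.s.~every subgraph with at most $n/b^2$ vertices is $5$-degenerate, and so properly $6$-colourable. Assume that this holds, along with~(i) and the conclusion of Lemma~\ref{lem:small}. We repeatedly remove a largest $\cP$-set from the uncoloured vertices.

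By~(i), after at most $(1+O(\xi))r$ steps no more than $u_0=n/L^4$ vertices remain. Put $u_i=2^{-i}u_0$. While the number of remaining vertices lies in $(u_{i+1},u_i]$, each step removes at least $u_i/(4j(u_i))$ of them. So there are at most $3j(u_i)$ such steps. Since $n/h=2rL$, the number of further steps needed to reach at most $u_0/b^2$ vertices is at most
\[
\sum_{0\le i<2\log_2b}3J\left(1+\frac{2r}L\,2^{-i/2}\right)=O(\ln b+r/L).
\]
If $p\ge\eta$, then $u_0/b^2<1$ and we are done. Otherwise $\cP$ is monotone, so it contains every edgeless graph with at most $a$ vertices. We split the remaining vertices into six independent sets, and cut these into pieces of order at most $a$. This uses at most $6+r/L^4$ more colours.
\end{proof}

\section{Second moment calculations for the median}\label{sec:moments}

Let $1\le k<n$, and put $N=\lfloor n/k\rfloor$ and $H=\G{k}{p}$. A {\em weight} is a non-negative function $f$ on the graphs with vertex set $[k]$ that vanishes outside $\cP$ and satisfies $\Exp f(H)=1$. For $S\subseteq[k]$ let $f_S=\Exp(f(H)\mid H[S])$, and define
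\[
M(f)=\sum_{S\subseteq[k]}N^{-|S|}\Exp f_S^2.
\]
Choose $k$ disjoint blocks of $N$ vertices in $G=\G{n}{p}$, and let $Z$ be the average of $f(G[W])$ over all transversals $W$ of the blocks. Two random transversals agree exactly on $S$ with probability at most $N^{-|S|}$. Hence $\Exp Z=1$ and $\Exp Z^2\le M(f)$, and the Cauchy--Schwarz inequality gives
\begin{equation}\label{eqn:second}
\Pr(\aP(\G{n}{p})\ge k)\ge\Pr(Z>0)\ge1/M(f).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:first}]
Let $\eps=C_1/\sqrt{\ln r}$ and $k=\lceil(1+\eps)a\rceil$. If $C_1=C_1(\eta)$ and then $r$ are large enough, Theorem~\ref{thm:tail} gives $\Pr(\aP(\G{n}{p})\ge k)\le e^{-4k}$. It suffices to find a family that excludes $k$. If $\cP$ has no $k$-vertex graph, the empty family will do.

Otherwise, choose a weight $f$ that minimises $M=M(f)$. By~\eqref{eqn:second}, $M\ge e^{4k}$. By convexity we may take $f$ to be invariant under permutations of $[k]$. Then $f_S=\zeta(H[S])$ for an isomorphism-invariant function $\zeta$, and $\Exp\zeta(\G{s}{p})=1$ for $0\le s\le k$. Let $\cF$ consist of the graphs $F$ with $s\le k$ vertices and $\zeta(F)\ge2^{-k}MN^s$.

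Take any $H_0\in\cP$ with vertex set $[k]$, and let $f'$ be the weight supported on $H_0$ alone. The derivative of $M$ at $f$ in the direction $f'-f$ is non-negative, that is,
\[
\sum_S N^{-|S|}\zeta(H_0[S])=\sum_S N^{-|S|}\Exp(f_Sf'_S)\ge M.
\]
So $H_0[S]\in\cF$ for some $S$. On the other hand, by Markov's inequality, the expected number of vertex subsets of $\G{n}{p}$ that induce a graph in $\cF$ is at most
\[
\sum_{s\le k}\binom ns\frac{2^k}{MN^s}\le\frac{2^ke^{n/N}}M\le\frac{2^ke^{2k}}{e^{4k}}<\frac12.\qedhere
\]
\end{proof}

For the examples, suppose that $L=\ln(n/k)\to\infty$. Since $e^L\le2N$, it follows from~\eqref{eqn:boost} and~\eqref{eqn:second} that $a\ge(1-o(1))k$ as soon as some weight satisfies
\begin{equation}\label{eqn:criterion}
\Exp f_S^2\le\exp(L|S|+o(kL))\qquad\text{uniformly over }S\subseteq[k].
\end{equation}
Such weights can be obtained by lowering the edge probabilities. As in~\cite{FKM14}, we write $\Lambda^*(q)=q\ln\frac qp+(1-q)\ln\frac{1-q}{1-p}$.

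\begin{lemma}\label{lem:tilt}
Suppose that $L=\ln(n/k)\to\infty$. Let $H'$ be a random graph on $[k]$ in which each pair $e$ is an edge independently with probability $q_e\in(0,p]$. If $\Pr(H'\in\cP)\ge2^{-k}$ and $\sum_{e\subseteq S}\Lambda^*(q_e)\le L|S|$ for all $S\subseteq[k]$, then $a\ge(1-o(1))k$.
\end{lemma}

\begin{proof}
Let $z_e$ equal $q_e/p$ if $e$ is an edge and $(1-q_e)/(1-p)$ if not, and let $z_S=\prod_{e\subseteq S}z_e$. Note that $z_e\le1/\eta$. Put $\gamma=L^{-1/2}$ and $B=(1+\gamma)\eta^{-\gamma}=1+o(1)$. Comparing second derivatives shows that
\[
z^{1+\gamma}-1-(1+\gamma)(z-1)\le\gamma B(z\ln z-z+1)\qquad\text{for }0<z\le1/\eta.
\]
Hence $\Exp z_e(H)^{1+\gamma}\le1+\gamma B\Lambda^*(q_e)$, and so $\Exp z_S(H')^\gamma=\Exp z_S(H)^{1+\gamma}\le e^{\gamma BL|S|}$.

Let $\mathcal{A}$ be the set of graphs in $\cP$ on $[k]$ with $z_S\le e^{BL|S|+3k/\gamma}$ for every $S$. By Markov's inequality, $\Pr(H'\in\mathcal{A})\ge2^{-k}-2^ke^{-3k}\ge2^{-k-1}$. The weight $f=z_{[k]}\mathbf{1}_{\mathcal{A}}/\Pr(H'\in\mathcal{A})$ satisfies $\Exp f_S^2\le\max f_S\le2^{k+1}e^{BL|S|+3k/\gamma}$, which gives~\eqref{eqn:criterion}.
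\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:examples}]
In each case the stated value of $a$ makes $r/\ln(np+2)\to\infty$. So by Theorem~\ref{thm:colour} we need only determine $a$.

For (i) and (ii), take $k\sim yp^{-1}\ln d$ with $y>\tau$ fixed, so that $L\sim\ln d$. Put $\varphi(x)=x-\tau-\tau\ln(x/\tau)$ for $x\ge\tau$, and $\varphi(x)=0$ for $x<\tau$. Let $w_j=\Lambda^*(\min\{p,t/j\})$, which is non-decreasing in $j$. Since $\Lambda^*(xp)=p(1-x+x\ln x)+O(p^2)$ for $0\le x\le1$, we have
\[
jw_j=\big(\varphi(jp/\ln d)+o(1)\big)L\qquad\text{uniformly over }1\le j\le k.
\]
We shall also use Chernoff's bound in the form $\Pr(\Bin(m,p)\le mt/j)\le e^{-mw_j}$.

(i) Suppose that $\varphi(y)>2$. The expected number of $k$-sets with average degree at most $t$ is at most $\binom nk\exp(-\binom k2w_{k-1})=o(1)$. By averaging, any larger set with average degree at most $t$ contains such a $k$-set. Thus $\aP\le\hat\alpha_t<k$ a.a.s.

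Suppose instead that $\varphi(y)<2$, and take $q_e=t/k$ for all $e$. Each vertex of $H'$ has degree at most $t$ with probability at least $1/2$, since $t$ is a median of $\Bin(k,t/k)$. By Harris's inequality, $\Pr(H'\in\cP)\ge2^{-k}$. Also $\binom{|S|}2w_k\le|S|kw_k/2\le L|S|$, so Lemma~\ref{lem:tilt} applies.

(ii) Let
\[
\Phi(y)=\frac1y\int_0^y\varphi(x)\,dx=\frac12\left(y-\frac{\tau^2}y-2\tau\ln\frac y\tau\right),
\]
which increases from $0$ to $\infty$ on $(\tau,\infty)$. Suppose that $\Phi(y)>1$, and let $k$ be a multiple of a large constant $b$. A $t$-degenerate $k$-set can be ordered so that each vertex has at most $t$ earlier neighbours. Cut this ordering into $b$ equal blocks; each block then sends at most $tk/b$ edges to the earlier blocks. So the expected number of $t$-degenerate $k$-sets is at most
\[
\binom nk b^k\exp\left(-kL\left(\frac1b\sum_{i=1}^{b-1}\varphi(iy/b)+o(1)\right)\right)=o(1).
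\]

Suppose instead that $\Phi(y)<1$, and take $q_{ij}=\min\{p,t/j\}$ for $i<j$. Independently for each $j$, the vertex $j$ has at most $t$ earlier neighbours in $H'$ with probability at least $1/2$. So $\Pr(H'\in\cP)\ge2^{-k}$. If $|S|=s$, then the $i$th element of $S$ is at most $k-s+i$, and $i/s\le(k-s+i)/k$. Therefore
\[
\sum_{e\subseteq S}\Lambda^*(q_e)\le\sum_{i=1}^s i\,w_{k-s+i}\le\frac sk\sum_{j=1}^k jw_j=(\Phi(y)+o(1))Ls,
\]
and Lemma~\ref{lem:tilt} applies again.

(iii) Take $k\sim p^{-\ell/2}\big(y\,\ell!\ln(np^{\ell/2})\big)^{1/(\ell-1)}$ with $y>0$ fixed. Put $\mu_s=\binom s\ell p^{\binom\ell2}$, so that $\mu_k\sim ykL$. The expected number of pairs of distinct copies of $K_\ell$ in $\G{2k}{p}$ that share an edge is
\[
O\left(\mu_k\sum_{i=2}^{\ell-1}\left(kp^{(\ell+i-1)/2}\right)^{\ell-i}\right)=o(kL),
\]
because $kp^{(\ell+1)/2}=O(\sqrt{pL})=o(1)$. By the inequalities of Harris and Janson (see Section~2.2 of~\cite{JLR00}), $\Pr(H\in\cP)=\exp(-\mu_k+o(kL))$. Likewise, two $k$-sets with $s$ common vertices are both $\cP$-sets with probability $\exp(-2\mu_k+\mu_s+o(kL))$. If $y>1$, then the expected number of $\cP$-sets of order $k$ tends to $0$. If $y<1$, then $\mu_s\le s\mu_k/k\le Ls$, and so the weight $\mathbf{1}_{\cP}/\Pr(H\in\cP)$ satisfies~\eqref{eqn:criterion}.
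\end{proof}

\begin{thebibliography}{99}

\bibitem{AkKo26} M.~Akhmejanova and V.~Kozhevnikov. Two-point concentration for graph classes admitting sparse vertex deletion. arXiv:2611.00437, 2026.

\bibitem{BeRo08} M.~Bena\"im and R.~Rossignol. Exponential concentration for first passage percolation through modified Poincar\'e inequalities. {\em Ann. Inst. Henri Poincar\'e Probab. Stat.}, 44:544--573, 2008.

\bibitem{BoHo24} T.~Bohman and J.~Hofstad. Two-point concentration of the independence number of the random graph. {\em Forum Math. Sigma}, 12:e24, 2024.

\bibitem{Bol88} B.~Bollob\'as. The chromatic number of random graphs. {\em Combinatorica}, 8:49--55, 1988.

\bibitem{BoTh95a} B.~Bollob\'as and A.~Thomason. Generalized chromatic numbers of random graphs. {\em Random Structures Algorithms}, 6:353--356, 1995.

\bibitem{BoTh95b} B.~Bollob\'as and A.~Thomason. Projections of bodies and hereditary properties of hypergraphs. {\em Bull. London Math. Soc.}, 27:417--424, 1995.

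\bibitem{BoTh00} B.~Bollob\'as and A.~Thomason. The structure of hereditary properties and colourings of random graphs. {\em Combinatorica}, 20:173--202, 2000.

\bibitem{BLM00} S.~Boucheron, G.~Lugosi, and P.~Massart. A sharp concentration inequality with applications. {\em Random Structures Algorithms}, 16:277--292, 2000.

\bibitem{DGK22} N.~Dragani\'c, S.~Glock, and M.~Krivelevich. The largest hole in sparse random graphs. {\em Random Structures Algorithms}, 61:666--677, 2022.

\bibitem{Fin92} H.~Finner. A generalization of H\"older's inequality and some probability inequalities. {\em Ann. Probab.}, 20:1893--1901, 1992.

\bibitem{FKM14} N.~Fountoulakis, R.~J. Kang, and C.~McDiarmid. Largest sparse subgraphs of random graphs. {\em European J. Combin.}, 35:232--244, 2014.

\bibitem{Fri90} A.~M. Frieze. On the independence number of random graphs. {\em Discrete Math.}, 81:171--175, 1990.

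\bibitem{GrMc75} G.~R. Grimmett and C.~McDiarmid. On colouring random graphs. {\em Math. Proc. Cambridge Philos. Soc.}, 77:313--324, 1975.

\bibitem{Hof26} J.~Hofstad. Concentration of the largest induced tree size of $G_{n,p}$ around the standard expectation threshold. arXiv:2603.03076, 2026.

\bibitem{JLR00} S.~Janson, T.~{\L}uczak, and A.~Ruci\'nski. {\em Random Graphs}. Wiley, 2000.

\bibitem{KKL88} J.~Kahn, G.~Kalai, and N.~Linial. The influence of variables on Boolean functions. In {\em Proc. 29th FOCS}, pages 68--80, 1988.

\bibitem{KaMc10} R.~J. Kang and C.~McDiarmid. The $t$-improper chromatic number of random graphs. {\em Combin. Probab. Comput.}, 19:87--98, 2010.

\bibitem{KaMc26} R.~J. Kang and C.~McDiarmid. Impropriety and resilience of the chromatic number. arXiv:2611.11280, 2026.

\bibitem{Luc91} T.~{\L}uczak. The chromatic number of random graphs. {\em Combinatorica}, 11:45--54, 1991.

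\bibitem{McD89} C.~McDiarmid. On the method of bounded differences. In {\em Surveys in Combinatorics, 1989}, pages 148--188. Cambridge University Press, 1989.

\bibitem{NPY20} I.~Nourdin, G.~Peccati, and X.~Yang. Restricted hypercontractivity on the Poisson space. {\em Proc. Amer. Math. Soc.}, 148:3617--3632, 2020.

\bibitem{PaPh24} J.~Park and H.~T. Pham. A proof of the Kahn--Kalai conjecture. {\em J. Amer. Math. Soc.}, 37:235--243, 2024.

\bibitem{Sch92} E.~R. Scheinerman. Generalized chromatic numbers of random graphs. {\em SIAM J. Discrete Math.}, 5:74--80, 1992.

\bibitem{Tal94} M.~Talagrand. On Russo's approximate zero-one law. {\em Ann. Probab.}, 22:1576--1587, 1994.

\bibitem{Tal95} M.~Talagrand. Concentration of measure and isoperimetric inequalities in product spaces. {\em Publ. Math. IH\'ES}, 81:73--205, 1995.

\bibitem{Tal10} M.~Talagrand. Are many small sets explicitly small? In {\em Proc. 42nd STOC}, pages 13--35, 2010.

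\end{thebibliography}

\appendix

\section{Appendix}

\begin{proof}[Proof of Lemma~\ref{lem:hyper}]
Put $\rho=\theta^{1/\beta}$ and $q=1+\rho$. For a function $f$ of one coordinate, let $Uf=\sqrt\theta f+(1-\sqrt\theta)\Exp f$. Call a function {\em allowed} if it is non-negative and, when $p<\eta$, also non-increasing. We show by induction on $m$ that
\begin{equation}\label{eqn:hc}
\|U^{\otimes m}f\|_2\le\|f\|_q\qquad\text{for every allowed }f.
\end{equation}

For $m=1$ we may assume that $\Exp f=1$. Then $f\le1/\eta$, because $f$ attains its maximum at a point of probability at least $\eta$. Since $e^{\rho-1}\ge\rho$, we have $\rho\eta^{1-\rho}=\rho e^{(\rho-1)(\beta-1)}\ge\rho^\beta=\theta$. So the second derivative of $z^q$ is at least $q\theta$ on $(0,1/\eta]$, and
\[
z^q\ge1+q(z-1)+\frac{q\theta}2(z-1)^2\qquad\text{for }0\le z\le1/\eta.
\]
Taking expectations and using Bernoulli's inequality, we obtain
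\[
\|f\|_q^2\ge\left(1+\frac{q\theta}2\Var f\right)^{2/q}\ge1+\theta\Var f=\|Uf\|_2^2.
\]

For $m>1$, write $x=(x_1,x')$, and let $f'$ be obtained from $f$ by applying $U$ in each coordinate of $x'$. For fixed $x'$, this is an allowed function of $x_1$. The case $m=1$, Minkowski's inequality and the induction hypothesis give, in turn,
\[
\|U^{\otimes m}f\|_2\le\big\|\,\|f'\|_{L^q(x_1)}\big\|_{L^2(x')}
\le\big\|\,\|f'\|_{L^2(x')}\big\|_{L^q(x_1)}\le\|f\|_q.
\]
This proves~\eqref{eqn:hc}.

In terms of the $p$-biased Fourier expansion of $g$, both $\Exp g_T^2$ and $\|U^{\otimes m}g\|_2^2$ equal $\sum_S\theta^{|S|}\hat g(S)^2$. Since $\Exp g^q\le\pi$, the first inequality of the lemma follows from~\eqref{eqn:hc}. For the second, note that $2/q\ge1+(1-\rho)/2$, and that $1-\rho\ge(1-\theta)/\beta$ by the concavity of $\theta^{1/\beta}$.
\end{proof}

\end{document}
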